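\documentclass[a4paper,UKenglish]{lipics-v2021}
\usepackage[ruled,linesnumbered]{algorithm2e}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\symdif}{\mathbin{\triangle}}
\hideLIPIcs
\nolinenumbers

\title{Online Matching with Size-Based Delays via Augmenting Paths}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc{Theory of computation~Online algorithms}
\keywords{online matching, size-based delay, metrical task systems}

\begin{document}
\maketitle

\begin{abstract}
We revisit online min-cost perfect matching with size-based delay (MPMD-Size). Here $m$ requests appear over time in a metric space, and an algorithm pays for the length of its matching and, at each timestep, a penalty determined by how many requests are waiting. Deryckere and Umboh (APPROX 2023) proved that a competitive ratio of $f(N)$ for $N$-state metrical task systems implies a ratio of $f(2^m)$ for MPMD-Size, and deduced a deterministic ratio of $O(2^m)$ and a randomised ratio of $O(m^4)$. We give a short proof of these results from first principles. The proof yields more: a deterministic $m$-competitive algorithm that is non-clairvoyant and knows neither $m$ nor the metric in advance. The algorithm uses augmenting paths to keep as many pairs matched as an optimal solution for the input seen so far, and its analysis consists of two telescoping sums. No deterministic algorithm has a ratio below $m-1$.
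\end{abstract}

\section{Introduction}

In online matching with delay~\cite{EKW}, an algorithm may keep a request waiting in the hope that a nearby partner turns up, but it is charged for the wait. Deryckere and Umboh~\cite{DU} introduced the variant with \emph{size-based} delay (MPMD-Size), in which the charge at each timestep is a non-decreasing function of the number of waiting requests. This function can change arbitrarily between timesteps, and the algorithm is \emph{non-clairvoyant}: it sees each function only when its timestep begins.

Their main result relates this problem to metrical task systems (MTS). Throughout, $m$ is the number of requests. See Section~\ref{sec:prelim} for the remaining definitions.

\begin{theorem}[{\cite[Theorem 2]{DU}}]
\label{thm:mts}
If MTS with $N$ states admits an $f(N)$-competitive algorithm, then MPMD-Size admits an $f(2^m)$-competitive algorithm.
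\end{theorem}

\begin{corollary}[{\cite[Corollary 3]{DU}}]
\label{cor:ratios}
MPMD-Size admits a deterministic algorithm with ratio $O(2^m)$ and a randomised algorithm with ratio $O(m^4)$. Both are non-clairvoyant and need no advance knowledge of the metric.
\end{corollary}

The proof in~\cite{DU} builds a task system on the even subsets of the requests. It determines the structure of shortest paths in this system by means of canonical difference graphs, and uses that structure to turn schedules into matchings. The corollary further relies on the MTS algorithms of~\cite{BLS,BCLL}, on a doubling scheme that removes their additive terms, and on an extension of the online embedding framework of~\cite{BFU}.

In this paper, we replace all of this with a direct proof of a stronger statement.

\begin{theorem}
\label{thm:main}
There is a deterministic non-clairvoyant algorithm for MPMD-Size whose cost is at most $m\cdot\OPT$ on every instance. It needs no advance knowledge of $m$ or of the metric.
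\end{theorem}

Both parts of Corollary~\ref{cor:ratios} are immediate from Theorem~\ref{thm:main}. Theorem~\ref{thm:mts} also follows, with no loss in the constant, because a one-paragraph argument shows that $f(2^m)\ge m$ for every MTS algorithm, even a randomised one. The proofs occupy Sections~\ref{sec:alg} and~\ref{sec:mts} and invoke no outside result. As far as we know, Theorem~\ref{thm:main} gives the first deterministic ratio for MPMD-Size that is polynomial in $m$.

The Appendix contains two complements that these proofs do not use. Appendix~\ref{app:lb} shows that the ratio $m$ is within an additive $1$ of the best deterministic ratio. Appendix~\ref{app:conversion} gives a short proof of the conversion of schedules into matchings from~\cite{DU}, for readers who wish to run a particular MTS algorithm as a black box.

\subsection{Our Techniques}

At each timestep we compute a cheapest way of handling the input so far, where requests may be left unmatched. We call the matching with which it ends the \emph{leader}.

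\subparagraph*{Step 1: Deciding when to match}
We always keep at least as many pairs matched as the leader. Since delay depends only on size, our delay in a timestep is at most the leader's, which is at most the increase in the optimal cost during that timestep. Our total delay is therefore at most $\OPT$. This is the ``be the leader'' argument from online learning (see Kalai and Vempala~\cite{KV}).

\subparagraph*{Step 2: Deciding whom to match}
Beside the output, we keep an auxiliary matching on the same requests, which we are free to rearrange. When the leader is larger, it supplies an augmenting path for the auxiliary matching. We augment along this path and output the pair formed by its two ends. The amortised cost of the pair is at most twice the length of the leader, and so at most $2\cdot\OPT$. There are only $m/2$ pairs.

This device comes from online bipartite matching. It underlies the Permutation algorithm of Kalyanasundaram and Pruhs~\cite{KP} and Khuller et al.~\cite{KMV}. Our accounting of the edges that enter and leave the auxiliary matching is that of Raghvendra's Robust Matching algorithm~\cite{Rag}, which Kuo~\cite{Kuo} uses for linear delay. Deryckere and Umboh also note that augmenting paths would be available if their states were matchings; they use subsets to keep the number of states down. Our contribution is to observe that Steps 1 and 2 together solve the problem, so that no state space is needed.

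\subsection{Related Work}

Emek et al.~\cite{EKW} introduced matching with linear delay. For that problem, Azar et al.~\cite{ACK} obtained a randomised ratio of $O(\log n)$ on a known $n$-point metric. Recently, Ahmadian et al.~\cite{ACKPZ} and Kuo~\cite{Kuo} independently obtained a deterministic ratio of $O(\log m)$ on unknown metrics.

Apart from~\cite{DU}, the work closest to ours is that of Gan et al.~\cite{GSU}. They encode MPMD-Size on a given $n$-point metric as a task system on $2^{n-1}$ parity vectors, which avoids the growing state space of~\cite{DU}. They conclude that, in terms of $n$, the deterministic ratio is $\Theta(2^n)$ and the randomised ratio lies between $\Omega(n)$ and $O(n^2)$. Their upper bounds still require a metric on the states, a translation between the two problems, and a competitive algorithm for general MTS. Our proof needs none of the three. Their bounds hold for arbitrarily many requests and are incomparable with ours.

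For MTS, Borodin et al.~\cite{BLS} showed that the deterministic ratio is $2N-1$, and proved a randomised lower bound of about $\ln N$ on the uniform metric. Bubeck et al.~\cite{BCR} found metrics with a lower bound of $\Omega(\log^2 N)$. Lemma~\ref{lem:mts} is a variant of the former lower bound, tuned to give the exact value we need for every $m$.

\section{Preliminaries}
\label{sec:prelim}

This section defines the two problems and fixes our notation.

\subsection{Min-cost Perfect Matching with Size-based Delay}

An even number $m\ge2$ of requests arrive at points of a metric space during timesteps $t=1,2,\dots$. Let $R_t$ be the set of requests that arrive by timestep $t$. We write $d(p,q)$ for the distance between requests $p$ and $q$, and $d(F)$ for the total length of a set $F$ of edges.

\begin{definition}[Size-based delay]
A \emph{size-based delay} is a sequence of non-decreasing functions $g_t:\mathbb{Z}_{\ge0}\to\mathbb{R}_{\ge0}$ such that $g_t(0)=0$ for all $t$, and $\sum_t g_t(x)=\infty$ for all $x\ge1$.\footnote{Our proofs are unchanged if $g_t$ may take the value $\infty$, provided that $\OPT$ is finite and every tail of these series diverges.}
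\end{definition}

At timestep $t$, the algorithm learns $R_t$, the distances within $R_t$, and $g_t$. It then chooses a matching $M_t\supseteq M_{t-1}$ on $R_t$, where $M_0=\emptyset$. It pays the \emph{distance cost} $d(M_t\setminus M_{t-1})$ and the \emph{delay cost} $h_t(M_t)$, where
\[
h_t(M):=g_t(|R_t|-2|M|).
\]
The sequence $M_1\subseteq M_2\subseteq\cdots$ is a \emph{solution} if it eventually matches all $m$ requests. The minimum total cost of a solution is denoted by $\OPT$. It is finite, as one can match everything when the last request arrives.

\subsection{Metrical Task Systems}

A metrical task system is a metric on $N$ states, one of which is initial. Tasks arrive online, and each assigns a non-negative processing cost to every state. On seeing a task, the algorithm moves to a state of its choice, and pays the distance moved plus the processing cost of that state. An algorithm for MTS is \emph{$f(N)$-competitive} if, on every $N$-state system and every fixed task sequence, its expected cost is at most $f(N)$ times the offline optimum plus a constant. The algorithm may know the system in advance, and the constant may depend on the system.

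\section{An Algorithm for MPMD-Size}
\label{sec:alg}

This section proves Theorem~\ref{thm:main}. We describe the algorithm and then bound its delay and distance costs separately.

\subsection{Description of Algorithm}

\begin{definition}[Leader]
A \emph{partial solution} up to timestep $t$ is a sequence $N_1\subseteq\dots\subseteq N_t$ in which each $N_s$ is a matching on $R_s$, not necessarily perfect. Its cost is $d(N_t)+\sum_{s\le t}h_s(N_s)$. Let $W_t$ be the minimum such cost, with $W_0=0$. The \emph{leader} $L_t$ is the last matching of a partial solution of cost $W_t$, with ties broken by any fixed rule.
\end{definition}

There are finitely many partial solutions up to timestep $t$, and their costs are known at that timestep, so $L_t$ can be found online. (As in~\cite{DU}, we do not restrict running time.) Stopping an optimal solution at timestep $t$ gives a partial solution, and hence
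\begin{equation}
\label{eq:leader}
d(L_t)\le W_t\le\OPT .
\end{equation}

The algorithm maintains its output $M$ and an auxiliary matching $K$.

\medskip
\begin{algorithm}[H]
\SetAlgoLined
$M\gets\emptyset$ and $K\gets\emptyset$\;
\For{every timestep $t$}{
  \While{$|K|<|L_t|$}{
    choose a path component $P$ of $K\symdif L_t$ with more edges from $L_t$ than from $K$\;
    add to $M$ the pair formed by the two ends of $P$\;
    $K\gets K\symdif P$\;
  }
}
\caption{Keeping up with the leader}
\label{alg:main}
\end{algorithm}
\medskip

To see that these steps are valid, recall that the components of $K\symdif L_t$ are alternating paths and even cycles. If $|K|<|L_t|$, some component $P$ has more edges from $L_t$ than from $K$. It is then an augmenting path: its ends $p,q\in R_t$ are not covered by $K$, and $K\symdif P$ is a matching that covers exactly $p$, $q$ and the requests covered by $K$. By induction, $M$ and $K$ always cover the same requests. In particular, $p$ and $q$ are still unmatched when we pair them.

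\subsection{Cost Analysis}

We begin with the delay cost, which also settles correctness.

\begin{lemma}
\label{lem:delay}
Algorithm~\ref{alg:main} has total delay cost at most $\OPT$, and it matches every request.
\end{lemma}

\begin{proof}
Deleting the last timestep from the partial solution that defines $L_t$ saves at least $h_t(L_t)$. Thus $W_{t-1}\le W_t-h_t(L_t)$. The while loop ensures $|M_t|\ge|L_t|$, and $g_t$ is non-decreasing, so
\[
h_t(M_t)\le h_t(L_t)\le W_t-W_{t-1}.
\]
Summing and using~\eqref{eq:leader}, we get $\sum_{t\le T}h_t(M_t)\le W_T\le\OPT$ for every $T$. If a request were never matched, we would pay at least $g_t(1)$ at every timestep from its arrival onwards, and these sums would be unbounded.
\end{proof}

\begin{lemma}
\label{lem:distance}
Algorithm~\ref{alg:main} has total distance cost at most $(m-1)\cdot\OPT$.
\end{lemma}

\begin{proof}
There are $k=m/2$ augmentations. Let $a_j$ and $b_j$ be the total lengths of the edges that the $j$th augmentation adds to and removes from $K$, respectively. The added edges belong to a leader, so $a_j\le\OPT$ by~\eqref{eq:leader}. By the triangle inequality along the path, the $j$th pair of $M$ has length at most $a_j+b_j$. The final matching $K$ contains the edges added last, so $\sum_j(a_j-b_j)=d(K)\ge a_k$. Therefore
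\[
d(M)\le\sum_{j=1}^k(a_j+b_j)=2\sum_{j=1}^k a_j-d(K)\le 2\sum_{j=1}^{k-1}a_j+a_k\le(m-1)\cdot\OPT.\qedhere
\]
\end{proof}

Adding the bounds of Lemmas~\ref{lem:delay} and~\ref{lem:distance} proves Theorem~\ref{thm:main}, and with it Corollary~\ref{cor:ratios}.

\section{Comparing with MTS Algorithms}
\label{sec:mts}

We now deduce Theorem~\ref{thm:mts}, by showing that Algorithm~\ref{alg:main} meets the required bound whichever MTS algorithm is given.

\begin{lemma}
\label{lem:mts}
If a deterministic or randomised algorithm for MTS is $f(N)$-competitive, then $f(2^m)\ge m$ for every integer $m\ge1$.
\end{lemma}

\begin{proof}
Split $2^m$ states into two equal sides. States on opposite sides are at distance $1$, and distinct states on the same side are at distance $2$. For a non-empty set $X$ of states, the task $X$ has processing cost $0$ in $X$ and $\infty$ elsewhere.\footnote{The finite cost $4$ works equally well. Replacing a state outside $X$ by one in $X$ saves $4$, and adds at most $2$ to each of the two adjacent moves. So we may still assume that the algorithm processes the task in $X$.} The input has $\ell$ phases that alternate between the sides, starting with the side that does not contain the initial state. A phase consists of $m$ tasks $X_1\supset\dots\supset X_m$, where $X_1$ is the whole side and $X_{i+1}$ is a uniformly random half of $X_i$.

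An offline schedule pays $1$ per phase by moving straight to the single state of $X_m$. The online algorithm pays at least $1$ to enter $X_1$. Each of the other $m-1$ tasks excludes its current state with probability $1/2$, in which case it pays $2$. Its expected cost is thus at least $m$ per phase. Averaging its guarantee over the random input gives $\ell m\le f(2^m)\,\ell+\beta$, where $\beta$ does not depend on $\ell$. Now let $\ell\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mts}]
By Theorem~\ref{thm:main} and Lemma~\ref{lem:mts}, the cost of Algorithm~\ref{alg:main} is at most $m\cdot\OPT\le f(2^m)\cdot\OPT$.
\end{proof}

Since the MTS algorithm is never run, the matching algorithm does not inherit its randomness, its additive constant, or its need to know the states in advance.

\appendix

\section{A Deterministic Lower Bound for MPMD-Size}
\label{app:lb}

The adversary of~\cite[Theorem 4]{DU} forces a ratio of $m/2$ on a uniform metric. Moving it to a star, as in the classical lower bound for bipartite matching~\cite{KP,KMV}, nearly doubles this.

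\begin{proposition}
For every even $m\ge2$ and every deterministic algorithm for MPMD-Size, there is an instance with $m$ requests and $\OPT\le1$ on which the algorithm pays at least $m-1$.
\end{proposition}

\begin{proof}
Take a star with $k=m/2$ leaves and edges of length $1$. Let $g_t(x)=0$ for $x\le\max\{k-t,0\}$, and $g_t(x)=m$ otherwise. At timestep $1$, place one request on each of the $k+1$ points. At each timestep $t=2,\dots,k$, place a request on one of the $k-t+2$ leaves that have received only one so far. If possible, choose a leaf with no unmatched request.

If the algorithm ever pays for delay, it pays at least $m$. Otherwise, it enters each timestep $t=2,\dots,k$ with at most $k-t+1$ unmatched requests, so the preferred choice is always possible. It then never holds two unmatched requests at one point. As the centre receives just one request, the algorithm pays $1+2(k-1)=m-1$.

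Exactly one leaf never receives a second request. Offline, match its request to the centre at timestep $1$, and match every later request on arrival to the earlier one at its leaf. This leaves $k-t$ requests unmatched after each timestep $t\le k$, so its total cost is $1$.
\end{proof}

\section{Converting Schedules to Matchings}
\label{app:conversion}

In the task system of~\cite{DU}, a state at timestep $t$ is an even set $A\subseteq R_t$, with processing cost $g_t(|R_t|-|A|)$. The initial state is $\emptyset$. Every transition is a sequence of \emph{flips}, each of which replaces $A$ by $A\symdif\{p,q\}$ at cost $d(p,q)$, for distinct $p,q\in R_t$. A solution of MPMD-Size gives a schedule of no greater cost, by taking $A$ to be the set of matched requests. The substance of the reduction in~\cite{DU} is the converse, which needs no analysis of shortest paths if the flips are handled one at a time.

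\begin{proposition}[Deryckere and Umboh~\cite{DU}]
Every schedule of finite cost can be converted online into a solution of MPMD-Size of no greater cost.
\end{proposition}

\begin{proof}
Let $A$ be the state of the schedule, and let $B$ be the set covered by our output $M$. We maintain a perfect matching $H$ on $A\symdif B$, initially empty. When the schedule flips $\{p,q\}$, add a new edge $pq$ to $H$. Its component is either two parallel edges, which we delete, or a path, which we replace by the edge joining its ends. Now $H$ is again a perfect matching on $A\symdif B$. Next, move from $H$ to $M$ every edge with both ends outside $B$. These ends pass from $A\setminus B$ to $A\cap B$, so the invariant is preserved.

By the triangle inequality, the flip increases $d(M)+d(H)$ by at most $d(p,q)$. Hence our distance cost is at most the transition cost of the schedule. After each update, every edge of $H$ has at least one end in $B\setminus A$, and so at most one in $A\setminus B$. Thus $|B|\ge|A|$, and our delay cost is at most the processing cost of the schedule. As this is finite, every request is eventually matched.
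\end{proof}

\end{document}
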